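\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TN}{\mathrm{TN}}

\begin{document}

\title[Uniqueness and concentration in the reverse HLS inequality]{Spherical
means of power-law kernels, and uniqueness and
concentration in the reverse Hardy--Littlewood--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reverse Hardy--Littlewood--Sobolev inequality of Carrillo, Delgadino,
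Dolbeault, Frank and Hoffmann [\textit{J.\ Math.\ Pures Appl.} 2019]
involves the kernel $|x-y|^\lambda$ on $\R^N$ and an exponent $q<1$. Its
optimizers are steady states of an aggregation equation with fast
diffusion, and they may contain a Dirac mass. We prove that the optimizer
is unique up to symmetries for all admissible $(N,\lambda,q)$. This was
known for $2\le\lambda\le4$, for $\lambda\ge1$ with $q\ge1-1/N$, and in
the conformal case. We then show that a single critical exponent separates
the optimizers with a Dirac mass from the bounded ones, and that Dirac
masses occur in every dimension $N\ge3$. This had been proved for $N\ge6$
and observed numerically for $N=3,4,5$, by Carrillo, Delgadino, Frank and
Lewin [\textit{Math.\ Models Methods Appl.\ Sci.} 2022]. We also obtain
uniqueness of steady states with slow diffusion, for power-law kernels less
singular than the Newtonian one.

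The main tool is log-convexity. The spherical mean of
$|x-y|^\lambda$ shares two of the critical exponents of the rank-two
kernel $\max(1+xy,0)$ studied by Khare, and these govern the problem.
\end{abstract}
\maketitle

\noindent\textit{Notation:}
\begin{enumerate}
\item Throughout, $N\ge1$, $\lambda>0$ and $0<q<1$. We put
$\ell:=\lambda/2$ and $p:=1/(1-q)$.
\item Radial functions and measures on $\R^N$ are regarded as functions
and measures of $r=|x|$, and $dv:=|S^{N-1}|r^{N-1}dr$.
\item A kernel on a product of totally ordered sets is $\TN_n$ if all its
minors of order at most $n$ are non-negative.
\item A positive function $f$ on $(0,\infty)^j$ is \textit{geometrically
convex} if $\log f(e^{t_1},\dots,e^{t_j})$ is convex. By H\"older's
inequality, sums and integrals of such functions are of the same kind.
\end{enumerate}

\section{Introduction and main results}

\subsection{Uniqueness in the reverse HLS inequality}

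For a finite positive measure $\mu$ on $\R^N$ with finite $\lambda$th
moment and absolutely continuous part $\rho$, set
\[
I[\mu]:=\iint|x-y|^\lambda\,d\mu(x)\,d\mu(y),\qquad
S[\mu]:=\int\rho^q\,dx,\qquad
\F[\mu]:=\frac{I[\mu]}{2\lambda}-p\,S[\mu].
\]
The reverse Hardy--Littlewood--Sobolev (HLS) inequality, in its relaxed
form, reads
\begin{equation}\label{Ehls}
I[\mu]\ \ge\ \mathcal{C}_{N,\lambda,q}\;\mu(\R^N)^{2-\lambda qp/N}\,
S[\mu]^{\lambda p/N}.
\end{equation}
The functional $\F$ is the free energy of the equation
$\partial_t\rho=\Delta\rho^q+\nabla\cdot\big(\rho\,\nabla(\lambda^{-1}|x|^\lambda*\rho)\big)$.
We call $q$ \textit{admissible} if $N/(N+\lambda)<q<1$. Equivalently,
$p>1+N/\lambda$, or $\lambda qp>N$.

\begin{defn}
An \textit{equilibrium} is a probability measure $\mu=\rho\,dx+M\delta_0$
with finite $\lambda$th moment and with $\rho$ radial and non-increasing,
such that for some $L\ge0$ with $LM=0$,
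\begin{equation}\label{Eel}
V(x):=qp\,\rho(x)^{q-1}=L+\frac1\lambda\int\big(|x-y|^\lambda-|y|^\lambda\big)\,d\mu(y),
\qquad x\neq0.
\end{equation}
\end{defn}

Thus $\rho$ is bounded if and only if $L>0$. We take the following from
the literature.

\begin{theorem}[Carrillo--Delgadino--Dolbeault--Frank--Hoffmann,
\cite{CDDFH}; see also \cite{CDFL}]\label{Texist}
The best constant in \eqref{Ehls} is positive if and only if $q$ is
admissible. In that case $\F$ attains its minimum among probability
measures, and every minimizer is a translate of an equilibrium.
\end{theorem}

Uniqueness of the minimizer was proved in \cite{CDDFH} in two ranges. For
$2\le\lambda\le4$ the energy is convex, by an observation of Lopes
\cite{Lopes}. For $\lambda\ge1$ and $q\ge1-1/N$ it is displacement convex
in the sense of McCann \cite{McCann}. In the conformal case
$q=2N/(2N+\lambda)$ the optimizers are explicit, by Dou--Zhu \cite{DZ}
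and Ng\^o--Nguyen \cite{NN}. To our knowledge the question has remained
open in general, and in particular for $\lambda>4$ and $q<1-1/N$. Our
first result settles it.

\begin{utheorem}\label{ThmA}
For all $N\ge1$, $\lambda>0$ and admissible $q$, there is exactly one
equilibrium $\mu_q=\rho_q\,dx+M_q\delta_0$. The minimizers of $\F$ are
its translates, and the non-zero optimizers of \eqref{Ehls} are the
positive multiples of its translates and dilates.
\end{utheorem}

\subsection{A critical exponent for concentration}

It is shown in \cite{CDDFH} that $M_q=0$ if $N\le2$, if $\lambda\le2$, or
if $q\ge2N/(2N+\lambda)$. Whether $M_q>0$ can happen at all was answered
later, in a case where \eqref{Eel} is explicitly solvable.

\begin{theorem}[Carrillo--Delgadino--Frank--Lewin, \cite{CDFL}]
Let $\lambda=4$ and let $q$ be admissible. Then $M_q>0$ if and only if
$N\ge6$ and $q<\frac{N-2}{N+2}\big(1+\frac4{3N}\big)$.
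\end{theorem}

The numerical computations in \cite{CDFL} suggest that for other
$\lambda$ concentration again occurs below a critical value of $q$, and
that it occurs in every dimension $N\ge3$ once $\lambda$ is large. The
next two theorems prove both statements.

Let $\mathcal{T}$ be the set of finite measures $\nu=\sigma\,dx+M\delta_0$
with finite $\lambda$th moment, where $M\ge0$ and $\sigma$ is radial,
positive and $C^1$ away from the origin. For $\nu\in\mathcal{T}$ put
\[
U_\nu(x):=\int\big(|x-y|^\lambda-|y|^\lambda\big)\,d\nu(y),\qquad
\theta_\nu(r):=\frac{rU_\nu'(r)}{U_\nu(r)},\qquad
\psi_\nu(r):=-\frac{r\sigma'(r)}{\sigma(r)}.
\]

\begin{utheorem}\label{ThmB}
Let $N\ge3$ and $\lambda>2$. The number
\[
P:=\sup_{\nu\in\mathcal{T}}\ \inf_{r>0}\ \frac{\psi_\nu(r)}{\theta_\nu(r)}
\]
is finite. Define $q_*=q_*(N,\lambda)$ by $1/(1-q_*)=\max(P,1+N/\lambda)$.
For admissible $q$:
\begin{enumerate}
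\item if $q<q_*$, then $M_q>0$;
\item if $q>q_*$, then $M_q=0$ and $\rho_q$ is bounded.
\end{enumerate}
\end{utheorem}

\begin{utheorem}\label{ThmC}
Let $c=31/10$ if $N=3$, and let $c\in(N,2N-2)$ if $N\ge4$. For all
sufficiently large $\lambda$,
\[
q_*(N,\lambda)\ \ge\ \frac{c}{c+\lambda}\ >\ \frac{N}{N+\lambda}.
\]
In particular, in every dimension $N\ge3$ there are admissible parameters
for which the optimizer of \eqref{Ehls} has a Dirac mass, and no function
attains the best constant.
\end{utheorem}

\subsection{Slow diffusion}

Let $\omega_k(x):=|x|^k/k$ for $k\ne0$, and $\omega_0(x):=\log|x|$. For
$m>\max(1,1-k/N)$, the symmetry and existence of steady states of
$\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\,\nabla\omega_k*\rho)$ are
studied in \cite{CHVY,CHMV}. Uniqueness is known for $k\le2-N$
\cite{CCH2,CGHMV}, for $m\ge2$ \cite{DYY}, and for $k\ge1$ \cite{McCann}.
One step in the proof of Theorem~\ref{ThmA} also covers the range
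$2-N<k<1$, $m<2$ that these results leave out.

\begin{utheorem}\label{ThmD}
Let $N\ge2$, $2-N<k<2$ and $m>\max(1,1-k/N)$. There is at most one
continuous, compactly supported, radially non-increasing probability
density $\rho$ such that $\frac{m}{m-1}\rho^{m-1}+\omega_k*\rho$ is
constant on $\{\rho>0\}$.
\end{utheorem}

\subsection{The role of the Jain--Karlin--Schoenberg kernel}

Khare \cite{Khare} traced the critical exponent $n-2$ in results of
Schoenberg, Karlin, FitzGerald--Horn \cite{FH} and Jain \cite{Jain} to
the powers of a single kernel. We use this part of his work.

\begin{theorem}[{Khare, \cite[Theorem C]{Khare}}]\label{Tkhare}
Let $n\ge2$ and $\ell>0$. The kernel $\max(1+xy,0)^\ell$ is $\TN_n$ on
$[0,\infty)^2$ if and only if $\ell$ is an integer or $\ell\ge n-2$.
\end{theorem}

Let $u$ be the first coordinate of a uniform random point of $S^{N-1}$.
On radial measures, $|x-y|^\lambda$ acts through its spherical mean
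\[
W(r,s)=W_\lambda(r,s):=\E\,(r^2+s^2-2rsu)^\ell .
\]
Without the angular term this is $(r^2+s^2)^\ell$, which is a rescaling of
the kernel in Theorem~\ref{Tkhare} at $x=r^2$, $y=s^{-2}$. Eliminating the
row $r=0$, and then also the row $r=\infty$, leaves the kernels
\[
G(r,s):=W(r,s)-s^\lambda,\qquad H(r,s):=W(r,s)-r^\lambda-s^\lambda .
\]
So $2\times2$ minors of $G$ and $H$ correspond to minors of $W$ of orders
$3$ and $4$. Section~\ref{Smeans} shows that they acquire a sign at
$\lambda=2$ and $\lambda=4$ respectively, matching the exponents in
Theorem~\ref{Tkhare}.

The order four statement starts exactly where ordinary convexity ends. It
makes the energy convex along a different family of paths, which move
$\rho^q$ instead of $\rho$, and this gives Theorem~\ref{ThmA} for
$\lambda\ge4$. The order three statement gives a comparison principle.
We carry a sign along a homotopy on which it cannot
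degenerate, and this gives Theorems~\ref{ThmB} and~\ref{ThmC}.

For the Choquard equation, where the kernel is a negative power of
$|x-y|$, uniqueness theorems were obtained recently in \cite{FLZ,XZZ}. We
do not use them.

\subsection*{Organization of the paper}

Section~\ref{Smeans} treats the kernels $G$ and $H$. Theorem~\ref{ThmA}
is proved in Section~\ref{Slarge} for $\lambda\ge2$, and in
Section~\ref{Ssmall} for $\lambda<2$, together with Theorem~\ref{ThmD}.
The last two sections prove Theorems~\ref{ThmB} and~\ref{ThmC}.

\section{Spherical means, and the critical exponents $2$ and $4$}\label{Smeans}

By Jensen's inequality, and by comparing $(r^2+s^2)^\ell$ with
$r^\lambda+s^\lambda$,
\begin{equation}\label{Esign}
H\ge0\ \text{ if }\lambda\ge2,\qquad H\le0\ \text{ if }\lambda\le2.
\end{equation}
Also $H(r,0)=0$. The angular term will be controlled by a form of Hardy's
convexity theorem \cite{Hardy}.

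\begin{lemma}\label{Lhardy}
Let $N\ge2$, $\gamma\ge0$ and $0\le\eta\le1$. Then
$t\mapsto\E\,(2\cosh t-2\eta u)^\gamma$ is log-convex on $\R$.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Write $u=R\cos\varphi$, with $\varphi$ uniform
and independent of $R\in[0,1]$. Conditioning on $R$ reduces the claim to
the case $u=\cos\varphi$. With $\zeta=t+i\varphi$,
\[
2\cosh t-2\eta\cos\varphi=e^{-t}\big(|e^\zeta-\eta|^2+1-\eta^2\big),
\]
and the logarithm of the right side is subharmonic in $\zeta$. Hence
$e^{at}(2\cosh t-2\eta\cos\varphi)^\gamma$ is subharmonic for every real
$a$, and its mean over $\varphi$ is convex in $t$. Finally, a positive
function $f$ is log-convex if $e^{at}f(t)$ is convex for all $a$.
\end{proof}

\begin{prop}\label{Pkernel}\hfill
\begin{enumerate}
\item Let $N\ge1$ and $\lambda\ge4$. Then $H$ is geometrically convex on
$(0,\infty)^2$, and $0\le r\partial_rH\le\lambda H$.
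\item Let $N\ge2$ and $\lambda>2$. Then
$G(r,s)=s^\lambda\exp\Gamma(\log(r/s))$ for $r,s>0$, where $\Gamma$ is
$C^1$ and convex, and $2\le\Gamma'\le\lambda$.
\item Let $N\ge1$ and $2\le\lambda<4$. Then $H$ is positive semidefinite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $\ell\ge2$. Let $h(z):=(1+z)^\ell-1-z^\ell$, which is positive
for $z>0$. Apply Theorem~\ref{Tkhare} with $n=4$ to the principal minor at
the points $0<x_1<x_2<R$. Divide the last row and the last column by
$R^\ell$, and let $R\to\infty$. The block indexed by $\{0,R\}$ tends to
the identity, and its Schur complement tends to $(h(x_ix_j))_{i,j=1}^2$.
Thus $h(x_1x_2)^2\le h(x_1^2)h(x_2^2)$. Being continuous, $h$ is
geometrically convex.

Put $t=\log(r/s)$. Since the law of $u$ is symmetric, Taylor's formula
gives
\[
\frac{H(r,s)}{(rs)^\ell}=e^{-\ell t}h(e^{2t})
+\frac{\ell(\ell-1)}2\;\E\int_0^{2|u|}\!\!\int_{-w}^{w}(2\cosh t+w')^{\ell-2}\,dw'\,dw .
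\]
The first term is log-convex in $t$. So is the innermost integral, by
Lemma~\ref{Lhardy} in dimension three, where $u$ is uniform on $[-1,1]$,
with $\eta=w/2$. Therefore $H=(rs)^\ell e^{g(t)}$ with $g$ convex, and $H$
is geometrically convex. Since $g(t)\le\ell|t|+O(1)$, we have
$|g'|\le\ell$. Hence $r\partial_r\log H=\ell+g'\in[0,\lambda]$.

(2) We have $G(0,s)=0$ and $\Delta_xG=\lambda(\lambda+N-2)W_{\lambda-2}$.
Integrating this radial equation twice gives
\begin{equation}\label{EG}
G(r,s)=\lambda(\lambda+N-2)\,r^2\int_0^1\!\!\int_0^1
a\,b^{N-1}\,W_{\lambda-2}(abr,s)\,da\,db .
\end{equation}
By Lemma~\ref{Lhardy}, $W_{\lambda-2}(\cdot,1)$ is geometrically convex,
and hence so is $G(\cdot,1)$. The latter is asymptotic to a positive
multiple of $r^2$ at $0$, and to $r^\lambda$ at $\infty$. The limiting
slopes of $\Gamma$ are therefore $2$ and $\lambda$.

(3) This is the radial case of the observation of Lopes \cite{Lopes}. If
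$\lambda=2$ then $H=0$. If $2<\lambda<4$, then for some $c_0>0$,
\[
|z|^\lambda=c_0\int_{\R^N}\big(\cos(\xi\cdot z)-1+\tfrac12(\xi\cdot z)^2\big)
|\xi|^{-N-\lambda}\,d\xi .
\]
Let $j(r):=\E\cos(ru)$. Averaging over $|x|=r$ and $|y|=s$ yields
\[
H(r,s)=c_0\int_{\R^N}\big(1-j(r|\xi|)\big)\big(1-j(s|\xi|)\big)|\xi|^{-N-\lambda}\,d\xi .
\qedhere
\]
\end{proof}

\begin{remark}
Both exponents are critical. If $2<\lambda<4$, then
$r^{-2}H(r,1)=c_1-r^{\lambda-2}+O(r^2)$ near $0$, with $c_1>0$. If
$\lambda<2$ and $N\ge2$, then $r^{-2}G(r,1)$ has a positive limit at $0$
and tends to $0$ at $\infty$. A geometrically convex function that is
bounded near $0$ is non-decreasing, so neither function is geometrically
convex.
\end{remark}

\section{Theorem~\ref{ThmA} for $\lambda\ge2$: transporting $\rho^q$}\label{Slarge}

We first reduce Theorem~\ref{ThmA} to one inequality. Dilating a
probability measure by $\beta$ turns $\F$ into
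$\beta^\lambda I/(2\lambda)-p\beta^{N/p}S$, and $\lambda>N/p$. The minimum
over $\beta$ is a strictly increasing function of $I/S^{\lambda p/N}$. So
the optimizers of \eqref{Ehls} are the multiples of the dilates of the
minimizers of $\F$. By Theorem~\ref{Texist}, it remains to prove that any
two equilibria satisfy
\begin{equation}\label{Egoal}
\F[\mu_1]\ge\F[\mu_0],\quad\text{with equality only if }\mu_1=\mu_0 .
\end{equation}
Exchanging $\mu_0$ and $\mu_1$ then shows that they coincide.

Attach the index $i$ to the data $\rho,M,L,V,S$ of $\mu_i$. Since
$\lambda qp>N$, H\"older's inequality against $\rho_i(1+|x|^\lambda)$
gives
\begin{equation}\label{Elog}
\int\rho_i^q\,(1+|\log r|)\,dv<\infty .
\end{equation}

In the rest of this section $\lambda\ge2$. As $\mu_i$ has mass one,
\eqref{Eel} becomes
\begin{equation}\label{EV}
V_i(r)=L_i+\frac{r^\lambda}\lambda+\frac1\lambda\int H(r,s)\rho_i(s)\,dv(s).
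\end{equation}
Thus $V_i$ is $C^1$, it satisfies $r^\lambda/\lambda\le V_i\le C(1+r^\lambda)$,
and $V_i/r^\lambda\to1/\lambda$ as $r\to\infty$. Define, with the same
constant $L_0$ for both values of $i$,
\[
E_i:=\frac1{2\lambda}\iint H\rho_i\rho_i\,dv\,dv
+\int\Big(\frac{r^\lambda}\lambda+L_0\Big)\rho_i\,dv .
\]
Then $\F[\mu_i]=E_i-pS_i-L_0+L_0M_i$. Since $L_0M_0=0\le L_0M_1$,
\eqref{Egoal} follows from the next result.

\begin{prop}\label{Pmain}
We have $E_1-pS_1\ge E_0-pS_0$, with equality only if $\rho_1=\rho_0$.
\end{prop}

\begin{proof}
Suppose first that $2\le\lambda<4$. By Proposition~\ref{Pkernel}(3) and
\eqref{EV}, $E_1-E_0\ge\int V_0(\rho_1-\rho_0)\,dv$. By strict concavity,
$V_0(\rho_1-\rho_0)\ge p(\rho_1^q-\rho_0^q)$, with equality only where
$\rho_1=\rho_0$. This proves the claim in that range.

Now let $\lambda\ge4$.\smallskip

\noindent\textbf{Step 1: the transport map.}
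Let $T$ be the increasing $C^1$ diffeomorphism of $(0,\infty)$ that sends
$\rho_0^q\,dv/S_0$ to $\rho_1^q\,dv/S_1$. Put
\[
J:=\frac{T^{N-1}T'}{r^{N-1}},\qquad \tau:=\log\frac{S_1}{S_0},\qquad
a:=\log\frac{\rho_1(T)J}{\rho_0},\qquad b:=\log\frac Tr .
\]
The identity $\rho_1(T)^qJ=e^\tau\rho_0^q$ gives
\begin{equation}\label{Ea}
qa+(1-q)\log J=\tau,\qquad a=\tau+\log\frac{V_0}{V_1(T)} .
\end{equation}
Hence $|a|+|b|\le C(1+|\log r|+|\log T|)$. By \eqref{Elog}, both $a$ and
$b$ are integrable against $\rho_0^q\,dv$.\smallskip

\noindent\textbf{Step 2: the tangent inequality.}
A change of variables gives
\[
E_1=\frac1{2\lambda}\iint H(T(r),T(s))\,e^{a(r)+a(s)}\rho_0\rho_0\,dv\,dv
+\int\Big(\frac{r^\lambda}\lambda e^{a+\lambda b}+L_0e^a\Big)\rho_0\,dv .
\]
By Proposition~\ref{Pkernel}(1),
\[
H(T(r),T(s))\ge H(r,s)\exp\big(b(r)\,r\partial_r\log H+b(s)\,s\partial_s\log H\big).
\]
Thus $E_1\ge\int e^X d\Pi$. Here $\Pi$ is the disjoint union of the three
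measures $\frac1{2\lambda}H\rho_0\rho_0\,dv\,dv$,
$\frac1\lambda r^\lambda\rho_0\,dv$ and $L_0\rho_0\,dv$, of total mass
$E_0$, and $X$ is the corresponding exponent on each of them.

We have $V_0\rho_0=qp\rho_0^q$ and $0\le r\partial_r\log H\le\lambda$. So
$X$ is $\Pi$-integrable by Step~1. By \eqref{EV} and the symmetry of $H$,
\begin{equation}\label{EX}
\int X\,d\Pi=\int(aV_0+b\,rV_0')\rho_0\,dv
=\int\big(qp\,a\,\rho_0^q-b\,r\partial_r\rho_0^q\big)\,dv .
\end{equation}

\noindent\textbf{Step 3: integration by parts.}
The function $b\,r^N\rho_0^q$ is integrable against $dr/r$, so it tends to
zero along some sequences $r\to0$ and $r\to\infty$. Moreover $rb'>-1$,
since $T'=e^b(1+rb')$. Integrating by parts between points of these
sequences, and using monotone convergence, we obtain
\[
-\int b\,r\partial_r\rho_0^q\,dv=\int(Nb+rb')\rho_0^q\,dv
\ \ge\ \int\rho_0^q\log J\,dv .
\]
The inequality holds because $\log J=Nb+\log(1+rb')$. It is strict unless
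$b$ is constant. Together with \eqref{Ea} and \eqref{EX}, it gives
$\int X\,d\Pi\ge pS_0\tau$.\smallskip

\noindent\textbf{Step 4: conclusion.}
Let $\kappa:=pS_0/E_0$. By \eqref{EV},
$E_0\le\int V_0\rho_0\,dv=qpS_0$, so $\kappa>1$. Jensen's inequality
yields $E_1\ge E_0e^{\kappa\tau}$. Therefore
\[
E_1-pS_1\ \ge\ E_0\,(e^{\kappa\tau}-\kappa e^\tau)\ \ge\ E_0(1-\kappa)=E_0-pS_0 .
\]
Equality forces $\tau=0$ and $T(r)=\beta r$ for a constant $\beta$. Then
$\beta^N\rho_1(\beta r)^q=\rho_0(r)^q$. Both $V_0$ and $V_1$ are
asymptotic to $r^\lambda/\lambda$ at infinity, so
$\beta^{N-\lambda qp}=1$. Hence $\beta=1$ and $\rho_1=\rho_0$.
\end{proof}

\section{Theorem~\ref{ThmA} for $\lambda<2$, and Theorem~\ref{ThmD}}\label{Ssmall}

Let $0<\lambda<2$. An equilibrium with $L=0$ would have
$V\le r^\lambda/\lambda$ by \eqref{Esign}. Then
$\rho\ge c\,r^{-\lambda p}$, which is not integrable at the origin. So
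$L>0$ and $M=0$, and $\rho$ is bounded, positive and $C^1$.

We treat this case together with Theorem~\ref{ThmD}. Let $\rho_0,\rho_1$
be either two equilibria, in which case $k:=\lambda$ and $m:=q$, or two
densities as in Theorem~\ref{ThmD}. In both cases $m>1-k/N$, and
\begin{equation}\label{Estat}
\nabla\rho_0^m=-\rho_0\nabla(\omega_k*\rho_0)\ \text{ on }\{\rho_0>0\}.
\end{equation}
The free energy is
\[
\F[\rho]=\frac1{m-1}\int\rho^m\,dx+\frac12\iint\omega_k(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
We prove \eqref{Egoal}, which gives both theorems. The scheme, a tangent
inequality followed by Jensen's inequality, is that of
Calvez--Carrillo--Hoffmann \cite{CCH1,CCH2}. What allows us to pass the
Newtonian exponent is the form of the tangent inequality below. It rests
on the monotonicity that also underlies the mass comparison of Kim--Yao
\cite{KY}.

Let $w(r,s)$ be the spherical mean of $\omega_k(x-y)$, and let
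$f:=\partial_rw$. Put $\phi(t):=(t^k-1)/k$, or $\phi(t):=\log t$ if $k=0$.

\begin{lemma}\label{Ltangent}
Let $N\ge2$ and $2-N<k<2$. Then $f\ge0$, and for all $r,s,r',s'>0$,
\[
w(r',s')-w(r,s)\ \ge\ \phi(r'/r)\,rf(r,s)+\phi(s'/s)\,sf(s,r).
\]
\end{lemma}

\begin{proof}
By the divergence theorem,
\[
f(r,s)=\frac{k+N-2}{|S^{N-1}|r^{N-1}}\int_{|x|<r}|x-se_1|^{k-2}\,dx .
\]
This is positive and homogeneous of degree $k-1$. It is non-increasing in
$s$, being a convolution of two symmetric non-increasing functions.

Euler's identity says that $rf(r,s)+sf(s,r)$ equals $kw(r,s)$ if $k\ne0$,
and equals $1$ if $k=0$. Hence dilating $(r',s')$ by $\beta$ multiplies the
difference of the two sides by $\beta^k$. We may thus assume $s'=s$. Since
$f(1,s/t)$ is non-decreasing in $t$,
\[
w(r',s)-w(r,s)=\int_r^{r'}t^{k-1}f(1,s/t)\,dt
\ \ge\ f(1,s/r)\int_r^{r'}t^{k-1}dt=\phi(r'/r)\,rf(r,s).\qedhere
\]
\end{proof}

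\begin{proof}[Proof of \eqref{Egoal}]
Let $T$ be the radial increasing map that sends $\rho_0\,dx$ to
$\rho_1\,dx$, and let $J=\rho_0/\rho_1(T)$ be its Jacobian on
$\{\rho_0>0\}$. Then $\int\rho_1^m=\int\rho_0^mJ^{1-m}$. Write $D$ for the
interaction energy of $\rho_1$ minus that of $\rho_0$.

First let $N\ge2$, and set $\chi(J):=N\phi(J^{1/N})$. This function is
concave, because $k<N$. Its negative part is at most $C(1+J^{1-m})$, which
justifies the uses of Fubini's theorem below. The quantity $(T(r)/r)^N$ is
the mean of $J$ over the ball $B_r$. By Lemma~\ref{Ltangent},
\eqref{Estat} and Jensen's inequality,
\[
D\ \ge\ \int\phi(T/r)\,(-r\partial_r\rho_0^m)\,dv
\ \ge\ \int(-\partial_r\rho_0^m)\int_{B_r}\chi(J)\,dx\,dr
=\int\chi(J)\rho_0^m\,dx .
\]

Next let $N=1$, so that $k=\lambda\in(0,2)$ and $J=T'$. Set $\chi:=\phi$
if $k\le1$, and $\chi(J):=J-1$ if $k>1$. Then $\chi$ is concave and
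$\chi\le\phi$. For $y<x$, Jensen's inequality gives
\[
\omega_k(T(x)-T(y))-\omega_k(x-y)\ \ge\ (x-y)^{k-1}\int_y^x\chi(J(z))\,dz .
\]
Integrating \eqref{Estat} over $(z,\infty)$ and using antisymmetry, we get
\[
\iint_{y<z<x}(x-y)^{k-1}\rho_0(x)\rho_0(y)\,dx\,dy=\rho_0(z)^m .
\]
So again $D\ge\int\chi(J)\rho_0^m\,dx$.

In every dimension, then,
\[
\F[\rho_1]-\F[\rho_0]\ \ge\ \int\Big(\chi(J)+\frac{J^{1-m}-1}{m-1}\Big)\rho_0^m\,dx .
\]
The bracket vanishes at $J=1$. Its derivative is $J^{k/N-1}-J^{-m}$, or
$1-J^{-m}$ when $N=1<k$, and this has the sign of $J-1$. Thus the integral
is positive unless $J\equiv1$, that is, unless $\rho_1=\rho_0$.
\end{proof}

This completes the proofs of Theorems~\ref{ThmA} and~\ref{ThmD}.

\section{Theorem~\ref{ThmB}: a homotopy argument, and the critical exponent}

Here $N\ge3$ and $\lambda>2$. Note that $U_\nu(r)=\int G(r,s)\,d\nu(s)$,
with $G(r,0)=r^\lambda$.

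\begin{lemma}\label{Lcompare}
Let $\mu,\nu\in\mathcal{T}$.
\begin{enumerate}
\item The function $\theta_\nu$ is continuous and non-decreasing, with
limits $2$ at $0$ and $\lambda$ at $\infty$.
\item If $\mu$ has no atom and $\psi_\nu\ge\psi_\mu$, then
$\theta_\nu\ge\theta_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{Pkernel}(2), $U_\nu$ is $C^1$ and geometrically
convex. By \eqref{EG} and dominated convergence, $U_\nu/r^2$ has a
positive limit at $0$. Likewise $U_\nu/r^\lambda$ has a positive limit at
$\infty$. This determines the limiting slopes.

(2) The hypothesis says that $\nu=h\mu+M\delta_0$ with $h$
non-increasing. Fix $r$. Then $\theta_\mu(r)$ is the mean of
$\Gamma'(\log(r/s))$ with respect to the measure $G(r,s)\,d\mu(s)$. This
function of $s$ is non-increasing. By Chebyshev's integral inequality,
inserting the weight $h$ does not lower its mean. Adding the atom does not
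lower it either, since the atom contributes the value
$\lambda\ge\Gamma'$.
\end{proof}

The next argument is a sliding method in the variable $\log r$.

\begin{prop}\label{Pslide}
Let $0<p<p'$. There is no pair $\mu,\nu\in\mathcal{T}$ such that $\mu$ has
no atom, $\psi_\mu\le p\,\theta_\mu$, and $\psi_\nu\ge p'\theta_\nu$.
\end{prop}

\begin{proof}
Suppose there is such a pair, and consider the closed subset
\[
\mathcal{B}:=\{\beta>0:\ p'\theta_\nu(\beta r)\ge p\,\theta_\mu(r)\text{ for all }r>0\}
\]
of $(0,\infty)$. Choose $r_1>0$ with $p\,\theta_\mu\le2p'$ on $(0,r_1]$.
For large $\beta$ we have $p'\theta_\nu(\beta r_1)\ge p\lambda$, and then
$\beta\in\mathcal{B}$. So $\mathcal{B}$ is non-empty.

Let $\beta\in\mathcal{B}$. Then $\psi_\nu(\beta r)\ge\psi_\mu(r)$ for all
$r$. Applying Lemma~\ref{Lcompare}(2) to the image of $\nu$ under
$x\mapsto x/\beta$, we get
\begin{equation}\label{Eslide}
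\theta_\nu(\beta r)\ge\theta_\mu(r)\qquad\text{for all }r>0 .
\end{equation}
So the inequality defining $\mathcal{B}$ holds with the uniform margin
$2(p'-p)$. By Lemma~\ref{Lcompare}(1), $\theta_\nu(\beta\,\cdot)$ depends
continuously on $\beta$ in the supremum norm. Hence $\mathcal{B}$ is open,
and $\mathcal{B}=(0,\infty)$.

Now let $\beta\to0$ in \eqref{Eslide}. This gives $\theta_\mu\le2$
everywhere, which contradicts $\theta_\mu(\infty)=\lambda>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The equilibrium $\mu=\mu_q$ belongs to $\mathcal{T}$. By \eqref{Eel},
\[
\psi_\mu=\frac{p\,rU_\mu'}{U_\mu+\lambda L}\ \le\ p\,\theta_\mu,
\]
with equality if $L=0$. If $M_q=0$, then Proposition~\ref{Pslide} gives
$P\le p$. If $L=0$, then the test measure $\nu=\mu$ gives $P\ge p$. The
contrapositives of these two statements are (1) and (2).

To see that $P$ is finite, take an admissible $q$ with $p\ge N/2$. If $L$
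were zero, then $\rho_q\ge c\,r^{-2p}$ near the origin, which is not
integrable. So $L>0$ and $M_q=0$, whence $P\le p$.
\end{proof}

\section{Theorem~\ref{ThmC}: concentration in every dimension $N\ge3$}

By Theorem~\ref{ThmB}, one good test measure suffices. With $c$ as in
Theorem~\ref{ThmC}, put
\[
A:=1+\frac c\lambda,\qquad B:=\frac N2-A,\qquad
C:=\frac{N-c/2}{A},\qquad d:=\ell-1 .
\]
We take $\lambda$ so large that $B>0$ and $d\ge2$. From now on $\E$ is
the expectation over a variable $t\in(0,1)$ with density proportional to
$t^{B-1}(1-t)^{A-1}$.

\begin{lemma}\label{Lbeta}
If $\lambda$ is sufficiently large, then for every $z>0$ the function
$g(t)=(t+z)^d$ satisfies $\E[(1-t)g']\le C\,\E g$.
\end{lemma}

\begin{proof}
Let $g_0,g_1,g_2$ be the first three Taylor coefficients of $g$ at $0$.
Then $g_0g_2=\frac{d-1}{2d}g_1^2$. Write $g=g_0+g_1t+h$. As $g''$ is
non-decreasing, $h/t^2$ is non-decreasing and at least $g_2$. Integration
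by parts gives
\[
\E[(1-t)h']=\E\Big[h\cdot\Big(A+(1-B)\frac{1-t}t\Big)\Big].
\]
If $B\ge1$, this is at most $A\,\E h$. If $B<1$, apply Chebyshev's
inequality with the weight $t^2$, under which $(1-t)/t$ has mean
$A/(B+1)$. In both cases
\[
\E[(1-t)h']\le C_2\,\E h,\qquad C_2:=A\max\Big(1,\frac2{B+1}\Big).
\]
Also $\E(1-t)=(A/B)\,\E t$. So, provided $C\ge C_2$,
\begin{equation}\label{Ebeta}
C\,\E g-\E[(1-t)g']\ \ge\ Cg_0+\Big(C-\frac AB\Big)g_1\,\E t+(C-C_2)\,g_2\,\E t^2 .
\end{equation}

Let $\lambda\to\infty$. If $N\ge4$, then $C\to N-c/2>1$, $C_2\to1$ and
$A/B\to2/(N-2)\le1$. All terms on the right of \eqref{Ebeta} are then
eventually positive.

If $N=3$, then $C\to\frac{29}{20}$, $C_2\to\frac43$, $A/B\to2$,
$\E t\to\frac13$ and $\E t^2\to\frac15$. By the AM--GM inequality, the
right side of \eqref{Ebeta} is at least $g_1$ times
\[
\Big(2\,\frac{d-1}d\,C(C-C_2)\,\E t^2\Big)^{1/2}-\Big(\frac AB-C\Big)\E t .
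\]
This quantity does not depend on $z$, and it tends to
$\sqrt{203/3000}-11/60>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Write $z=r^2$, and let $\nu$ have the density
\[
\sigma:=z^{-A}(1+z)^{A-N-\ell}.
\]
Since $2A<N$ and $\sigma\sim r^{-2N-\lambda}$ at infinity,
$\nu\in\mathcal{T}$. With $\kappa:=(N+\ell)/A=\ell+C$,
\begin{equation}\label{Epsi}
\psi_\nu=2A\,\frac{1+\kappa z}{1+z}.
\end{equation}

We compute the potential of $\nu$. Stereographic projection and scaling
give the classical identity behind the conformal case \cite{DZ}:
\[
\int_{\R^N}\frac{|x-y|^{2\ell}}{(t+|y|^2)^{N+\ell}}\,dy
=c_1\,t^{-N/2-\ell}\,(t+|x|^2)^\ell,\qquad t>0 .
\]
Euler's beta integral gives
\[
\sigma=c_2\int_0^1t^{N+\ell-A-1}(1-t)^{A-1}(t+z)^{-N-\ell}\,dt .
\]
Here $c_1,c_2$ are positive constants. Hence $U_\nu$ is a positive
multiple of
\[
Y(z):=\E\big[(t+z)^\ell-t^\ell\big].
\]

With $g$ as in Lemma~\ref{Lbeta}, we have $Y'=\ell\,\E g$,
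$Y''=\ell\,\E g'$ and $(1+z)g'=d\,g+(1-t)g'$. The lemma therefore gives
\[
\frac{Y''}{Y'}\ \le\ \frac{d+C}{1+z}=\frac{\kappa-1}{1+z}.
\]
For $0<a\le1$, the logarithmic derivative of $z\mapsto Y'(az)$ is then at
most $(\kappa-1)a/(1+az)\le(\kappa-1)/(1+z)$. The same bound holds for
$Y(z)/z=\int_0^1Y'(az)\,da$. Consequently
\[
\theta_\nu=\frac{2zY'}{Y}\ \le\ 2+\frac{2(\kappa-1)z}{1+z}=2\,\frac{1+\kappa z}{1+z}.
\]
By \eqref{Epsi}, $\psi_\nu\ge A\,\theta_\nu$. Thus $P\ge1+c/\lambda$,
which is the inequality $q_*\ge c/(c+\lambda)$. The last assertion of the
theorem now follows from Theorems~\ref{ThmA} and~\ref{ThmB}.
\end{proof}

\begin{remark}
For $N\ge4$, Theorem~\ref{ThmC} and the bound $q_*\le2N/(2N+\lambda)$ from
\cite{CDDFH} place all limit points of $\lambda q_*$, as
$\lambda\to\infty$, in $[2N-2,2N]$. We have not determined the limit, nor
the smallest $\lambda$ at which concentration occurs.
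\end{remark}

\end{document}
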